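# Analytic measures without Bochner derivatives

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The vector-valued F. and M. Riesz Theorem holds in some Banach spaces and fails in others. Bukhvalov and Danilevich [5] singled out the spaces in which it holds, those with the *analytic Radon–Nikodým property* (ARNP), and showed that $L^1$ is one of them. Edgar [8] described these spaces in terms of martingales. Asmar and Montgomery-Smith [1] then used the property to derive the theorems of de Leeuw–Glicksberg and Forelli. Here we answer two questions on how far this mechanism reaches. We begin by recalling it.

The idea of [1] is to replace a measure by a bounded vector-valued mapping, whose spectrum is known only through a norming family of functionals, and to deduce Bochner measurability from that spectrum. In outline, their Main Lemma says:

*in a space with ARNP, a bounded mapping that is analytic against a suitable norming subspace agrees almost everywhere, functional by functional, with a Bochner measurable mapping.*

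For analytic mappings boundedness is no real restriction, since one can multiply by an outer function. This device is lost when the half-line is replaced by another set $\Lambda$ of frequencies, and two properties arise. A space has the *$\Lambda$-Radon–Nikodým property of type I* (Edgar [9]) if every measure with spectrum in $\Lambda$ and bounded average range has a Bochner derivative. It has *type II* (Dowling [7]) if the same holds for every absolutely continuous measure of bounded variation with spectrum in $\Lambda$. The two types agree when $\Lambda$ is $\mathbb Z$, the half-line, or a Sidon set. Our first question goes back to [7] (see also [4]):

*does type I always imply type II?*

The second question concerns extensions. The ordinary Radon–Nikodým property passes to $X$ from a subspace $Y$ and the quotient $X/Y$ (see [6]). It is natural to ask:

*is ARNP a three-space property?*

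We know of no earlier answer to either question.

**Goals of this paper** Both answers are negative. For the first question we also find the exact integrability that is needed (Main Theorem 3.4):

*there are a set $\Lambda$ of positive integers and a separable space $X$ such that all $X$-valued measures with spectrum in $\Lambda$ and with an $L^p$ majorant have derivatives if and only if $p\ge2$.*

The positive half resembles [1] in outline. We pass to a mapping that is only weakly measurable and use its spectrum to prove that it is Bochner measurable. For the second question we prove (Theorem 4.2):

*there is a space without ARNP that contains $L^1$ as a subspace with reflexive quotient.*

The two counterexamples have a common pattern. We take a divergent martingale with the wrong spectrum and remove the unwanted frequencies by a summable perturbation.

**Earlier work** Ohrysko [15] recently constructed sets that meet each of their nonzero translates in a finite set and yet carry a singular measure. This is the closest precedent for our Section 2. Bonami and Révész [2] had shown that polynomials with large gaps can concentrate in $L^p$ for $p<2$. We prove from scratch the approximation lemma that we need, and claim no priority for the phenomenon behind it. The use of gaps at $p=2$ goes back to Wiener; compare Wallen [16].

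The space of Section 3 is a modification of the predual of James's tree space [12], and Lemma 3.2 adapts a theorem of Lindenstrauss and Stegall [13]. Some modification is necessary, because the predual itself has ARNP [11]. Section 4 uses the push-out construction, in the manner of Bourgain and Pisier [3].

**Notation and Definitions** Banach spaces are complex. The circle $\mathbb T$ and the product $\Omega=\mathbb T^{\mathbb N}$ carry their Haar probability measures. Let $\mu$ be an $X$-valued Borel measure of bounded variation on $\mathbb T$. Its *spectrum* is the set of $n$ for which $\hat\mu(n)=\int e^{-int}\,d\mu(t)\ne0$. We call $h\in L^1(\mathbb T)$ a *majorant* of $\mu$ if $\|\mu(A)\|\le\int_Ah$ for all Borel sets $A$. A *derivative* of $\mu$ is a Bochner integrable $g$ with $\mu(A)=\int_Ag$ for all $A$.

**Definition 1.1** *Let $\Lambda\subset\mathbb Z$ and $1\le p\le\infty$. A space $X$ has property $R_p(\Lambda)$ if every $X$-valued measure with spectrum in $\Lambda$ and with a majorant in $L^p(\mathbb T)$ has a derivative.*

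Type I is $R_\infty(\Lambda)$ and type II is $R_1(\Lambda)$. The property becomes weaker as $p$ increases. ARNP is $R_1(\{0,1,2,\dots\})$, since analytic measures are automatically absolutely continuous.

**Definition 1.2** *A set $\Lambda\subset\mathbb Z$ has gaps tending to infinity if $\Lambda\cap(\Lambda+j)$ is finite for every $j\neq0$.*

An *analytic martingale* is a sequence
$$G_n(z)=\sum_{k=1}^n v_k(z_1,\dots,z_{k-1})\,z_k\qquad(z\in\Omega),$$
where the $v_k$ are Bochner integrable. Edgar's theorem [8] states that $X$ has ARNP if and only if every $L^1$-bounded $X$-valued analytic martingale converges almost everywhere. We use it in the following form.

**Proposition 1.3** *A space $X$ fails ARNP if and only if some uniformly bounded $X$-valued analytic martingale fails to converge in $L^1(\Omega;X)$.*

**Proof.** A uniformly bounded martingale converges in $L^1$ if and only if it converges almost everywhere. So we need only turn an $L^1$-bounded analytic martingale that diverges on a set of positive measure into a uniformly bounded one.

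Replace $v_k$ by $0$ from the first index $k$ at which $\|G_{k-1}\|+\|v_k\|>R$. The result is an analytic martingale bounded by $R$. It equals the original wherever $3\sup_n\|G_n\|\le R$. This supremum is finite almost everywhere by Doob's inequality, so for large $R$ the new martingale still diverges on a set of positive measure. ∎

**Organization of the paper** Section 2 contains the Main Lemma and the construction of a set $\Lambda_*$ for which $R_p(\Lambda_*)$ is equivalent to ARNP whenever $p<2$. Section 3 gives a space without ARNP in which gaps force Bochner measurability at $p=2$, and deduces the Main Theorem. Section 4, which is independent of Sections 2 and 3, treats the three-space problem.

## 2. The Main Lemma

In $L^2$, polynomials with disjoint spectra cannot all be close to one unimodular function. Below the exponent $2$ they can.

**Main Lemma 2.1** *Let $k$ and $K$ be positive integers, and let $p=2-1/k$. There are a Borel function $u$ on $\mathbb T$ with $|u|=1$, and trigonometric polynomials $P_j$ $(|j|\le k)$, such that:*

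*(a) $\|P_j-u\|_p\le2^{-k}$ for every $j$;*

*(b) the spectra of the $P_j$ are pairwise disjoint, and consist of multiples of $3k$ larger than $K$.*

**Proof.** We start on the finite group $F=(\mathbb Z/2)^n\times(\mathbb Z/2)^n$, with its uniform probability. Put
$$b(x,y)=(-1)^{x\cdot y},\qquad s=2^n1_{\{0\}}.$$
Every Fourier coefficient of $b$ is $\pm2^{-n}$, and every Fourier coefficient of $s$ is $2^{-n}$. Hence $b+s$ and $b-s$ have disjoint spectra. Also $\|s\|_p=2^{n(1-2/p)}$, which tends to $0$ as $n\to\infty$.

Choose $d$ with $2^d\ge2k+1$. On $F^d$ consider
$$\zeta=b\otimes\dots\otimes b,\qquad \zeta_\eta=(b+\eta_1s)\otimes\dots\otimes(b+\eta_ds)\quad(\eta\in\{-1,1\}^d).$$
The $\zeta_\eta$ have pairwise disjoint spectra, and $\zeta=\pm1$. For $n$ large,
$$\|\zeta_\eta-\zeta\|_p\le(1+\|s\|_p)^d-1<2^{-k}.$$

Next we move to a torus. Identify $F^d$ with $\{-1,1\}^D$, and substitute $\operatorname{sgn}\cos\theta_i$ for the $i$-th coordinate, with $\operatorname{sgn}0=1$. This preserves distributions. Each $\zeta_\eta$ becomes a linear combination of products $\prod_{i\in A}\operatorname{sgn}\cos\theta_i$, and different $\eta$ use different sets $A$.

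In these products, replace $\operatorname{sgn}\cos$ by a trigonometric polynomial of mean zero that is sufficiently close to it in $L^2$. The frequencies of the product indexed by $A$ then have nonzero entries exactly on $A$. We obtain $2k+1$ polynomials on $\mathbb T^D$ with disjoint spectra, each at $L^p$-distance less than $2^{-k}$ from $\zeta$.

Finally, substitute $\theta=(Mt,M^2t,\dots,M^Dt)$. For large $M$, distinct frequencies of our polynomials remain distinct. As $M\to\infty$, the integral along this curve of any Riemann integrable function tends to its integral over $\mathbb T^D$. So for large $M$ we get polynomials $Q_j$ on $\mathbb T$ with disjoint spectra, and a function $\beta=\pm1$, with $\|Q_j-\beta\|_p<2^{-k}$. For a large multiple $L$ of $3k$, take
$$P_j(t)=e^{iLt}Q_j(3kt),\qquad u(t)=e^{iLt}\beta(3kt).\qquad ∎$$

Apply the lemma for $k=1,2,\dots$, and call the resulting functions $u_k$ and $P_{k,j}$. Put
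$$\Lambda_k=\bigcup_{|j|\le k}\bigl(j+\operatorname{spec}P_{k,j}\bigr),\qquad \Lambda_*=\bigcup_{k\ge1}\Lambda_k .$$
At each step choose $K$ so large that $\Lambda_k$ consists of positive integers and
$$\min\Lambda_k>2\max\Lambda_{k-1}\qquad(k\ge2).\tag{1}$$
By (b), distinct elements of $\Lambda_k$ differ by at least $k$. Thus $\Lambda_*$ has gaps tending to infinity.

A *block series* is a series $\sum_mf_m$ of $X$-valued trigonometric polynomials with $\operatorname{spec}f_m\subset\Lambda_{k_m}$, where $k_1<k_2<\cdots$. We write $S_n$ for its partial sums.

**Lemma 2.2** *Suppose that $X$ has $R_p(\Lambda_*)$, and that a block series satisfies $\sup_n\|S_n\|\le h$ with $h\in L^p(\mathbb T)$. Then $S_n$ converges in $L^1(\mathbb T;X)$.*

**Proof.** For a trigonometric polynomial $\varphi$, the sequence $\int\varphi S_n$ is eventually constant. For every bounded Borel $\varphi$ we have $\|\int\varphi S_n\|\le\int|\varphi|h$. By density, $\mu(A)=\lim_n\int_AS_n$ exists for every Borel set $A$.

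This defines a measure with majorant $h$ and with $\hat\mu(j)=\lim_n\hat S_n(j)$. By hypothesis it has a derivative $g$. By (1), $S_n$ is the de la Vallée Poussin mean of $g$ of order $\max\Lambda_{k_n}$. Hence $S_n\to g$ in $L^1$. ∎

**Theorem 2.3** *If $X$ fails ARNP, there is an $X$-valued block series that diverges in $L^1(\mathbb T;X)$, although $\sup_n\|S_n\|\in L^p(\mathbb T)$ for every $p<2$. Consequently, for $1\le p<2$, a Banach space has $R_p(\Lambda_*)$ if and only if it has ARNP.*

**Proof.** Let $G_n$ be given by Proposition 1.3, with bound $R$ and with Borel coefficients $v_m$. We first build a block series depending on a parameter $\omega\in\Omega$.

Suppose that $k_1<\dots<k_{m-1}$ have been chosen. Write $\xi_i(t,\omega)=\omega_iu_{k_i}(t)$, and put
$$\Phi_m(t,\omega)=\omega_m\,v_m(\xi_1,\dots,\xi_{m-1}).$$
For each fixed $t$, the $\xi_i$ are independent and uniformly distributed on $\mathbb T$. In particular $\|\Phi_m\|\le2R$ almost everywhere. Choose a Fejér mean of $\Phi_m$ in the variable $t$,
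$$\Psi_m(t,\omega)=\sum_{|j|\le N}a_j(\omega)e^{ijt},\qquad\text{with}\qquad\|\Psi_m-\Phi_m\|_{L^2(\mathbb T\times\Omega;X)}\le2^{-m}.$$
Its coefficients satisfy $\|a_j(\omega)\|\le2R$.

Now choose $k_m>\max(N,k_{m-1})$ so large that $2R(2N+1)2^{-k_m}\le2^{-m}$, and set
$$f_m(t,\omega)=\sum_{|j|\le N}a_j(\omega)e^{ijt}P_{k_m,j}(t),\qquad r_m=f_m-u_{k_m}\Phi_m .$$
The spectrum of $f_m(\cdot,\omega)$ lies in $\Lambda_{k_m}$. The error is
$$r_m=\sum_{|j|\le N}a_je^{ijt}(P_{k_m,j}-u_{k_m})+u_{k_m}(\Psi_m-\Phi_m).$$
It is bounded, and its norm in $L^{2-1/k_m}(\mathbb T\times\Omega;X)$ is at most $2^{1-m}$. Therefore $H=\sum_m\|r_m\|$ belongs to $L^p(\mathbb T\times\Omega)$ for every $p<2$.

By construction,
$$S_n(t,\omega)=G_n(\xi_1,\dots,\xi_n)+\sum_{m\le n}r_m(t,\omega).$$
Hence $\|S_n\|\le R+H$, and $(S_n)$ is not Cauchy in $L^1(\mathbb T\times\Omega;X)$. By dominated convergence, $S_n(\cdot,\omega)$ fails to be Cauchy in $L^1(\mathbb T;X)$ for a set of $\omega$ of positive measure. Choose such an $\omega$ for which $H(\cdot,\omega)\in L^p$ for all $p<2$. This proves the first assertion.

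By Lemma 2.2, $R_p(\Lambda_*)$ therefore implies ARNP when $p<2$. The converse holds because $\Lambda_*$ consists of positive integers. ∎

## 3. Gaps and Bochner measurability

We now construct a space in which gaps force convergence at $p=2$, although analyticity alone does not.

Let $Q_k$ be the set of $2^k$-th roots of unity. Consider the tree and its set of branches,
$$\mathcal T=\bigcup_{k\ge0}Q_1\times\dots\times Q_k,\qquad\Gamma=\prod_{k\ge1}Q_k .$$
We write $|v|$ for the length of a node $v$, and $\mathcal T_v$ for the set consisting of $v$ and its descendants. For $\gamma\in\Gamma$, put $\gamma|k=(\gamma_1,\dots,\gamma_k)$. Let $e_v$ be the indicator of $v$. A *segment* is a function on $\mathcal T$ of the form
$$s=\sum_{j\le k<l}\gamma_{k+1}\,e_{\gamma|k}\qquad(\gamma\in\Gamma,\ 0\le j<l\le\infty).$$
The segment with $j=0$ and $l=\infty$ is denoted by $b_\gamma$. The difference from James's construction is the phase $\gamma_{k+1}$, which records the next turn of the branch.

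Write $\langle x,y\rangle=\sum_vx(v)y(v)$. For finitely supported $y$, define
$$\|y\|_Y=\sup\Bigl(\sum_i|\langle s_i,y\rangle|^2\Bigr)^{1/2},$$
where the supremum is over finite families of segments with disjoint supports. Let $Y$ be the completion. We regard $Y^*$ as a space of functions on $\mathcal T$. Our space $X_0$ is the closure in $Y^*$ of the finitely supported functions. It is separable, and $Y$ is norming for it.

We use three properties of the norm of $Y^*$.

* **(i)** For disjointly supported segments, $\|\sum\lambda_is_i\|\le(\sum|\lambda_i|^2)^{1/2}$.
* **(ii)** If $x_v$ is supported on $\mathcal T_v$ for each $v$ of length $k$, then $\|\sum x_v\|\le(\sum\|x_v\|^2)^{1/2}$.
* **(iii)** The quantity $|x|_k=(\sum_{|v|=k}|x(v)|^2)^{1/2}$ is at most $\|x\|$. In particular, $|x|_k\to0$ for $x\in X_0$.

Property (i) is immediate. The restriction of a segment to $\mathcal T_v$ is a segment or zero, so $\sum_{|v|=k}\|y1_{\mathcal T_v}\|_Y^2\le\|y\|_Y^2$, which gives (ii). Property (iii) holds because $\|y\|_Y=|y|_k$ when $y$ is supported on level $k$.

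**Proposition 3.1** *The space $X_0$ fails ARNP.*

**Proof.** For $z\in\Omega$, let $\gamma_k$ be a point of $Q_k$ nearest to $z_k$, chosen in a Borel way. Then
$$G_n(z)=\sum_{k=1}^nz_k\,e_{\gamma|(k-1)}$$
is an analytic martingale, and each of its increments has norm $1$. Since $|z_k-\gamma_k|\le\pi2^{-k}$, the vector $G_n(z)$ lies within $\pi$ of a segment. Thus $\|G_n\|\le1+\pi$, and Proposition 1.3 applies. ∎

The next lemma tells us how to recognize $X_0$ inside $Y^*$. Its proof is deferred to the end of the section.

**Lemma 3.2** *For $x\in Y^*$ and $\gamma\in\Gamma$, the limit*
$$c_\gamma(x)=\lim_k\overline{\gamma_{k+1}}\,x(\gamma|k)$$
*exists. Moreover, $x\in X_0$ if and only if $c_\gamma(x)=0$ for every $\gamma$.*

For a mapping $g$ that arises from an $X_0$-valued measure, it will be easy to see that $c_\gamma(g(t))=0$ almost everywhere for each fixed $\gamma$. As in [1], the difficulty is that the exceptional set depends on the functional, and there are uncountably many functionals. The gaps reduce them to a countable family.

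**Theorem 3.3** *If $\Lambda\subset\mathbb Z$ has gaps tending to infinity, then $X_0$ has $R_2(\Lambda)$.*

**Proof.** Let $\mu$ be an $X_0$-valued measure with spectrum in $\Lambda$ and majorant $h\in L^2$. For each node $v$, let $g(t)(v)$ be the density of the scalar measure $A\mapsto\mu(A)(v)$. Testing against the countably many finitely supported $y$ with coordinates in $\mathbb Q+i\mathbb Q$, we see that
$$g(t)\in Y^*\quad\text{and}\quad\|g(t)\|\le h(t)$$
for almost all $t$. We will show that $g(t)\in X_0$ almost everywhere.

For a node $v$ and $k\ge|v|$, put
$$N_{v,k}(t)=\sum_{w\in\mathcal T_v,\ |w|=k}|g(t)(w)|^2 .$$
By (iii), $N_{v,k}\le h^2$. Pass to a subsequence of levels $k$ along which
$$m(v)=\lim_k\int N_{v,k}(t)\,dt$$
exists for every $v$. Limits in $k$ involving $N_{v,k}$ are taken along this subsequence.

The number $m(v)$ is the sum of the values of $m$ at the children of $v$. So $m_\gamma=\lim_jm(\gamma|j)$ exists for each branch, and $\sum_\gamma m_\gamma\le\|h\|_2^2$. The set $\Gamma_0=\{\gamma:m_\gamma>0\}$ is therefore countable.

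For $j\ne0$, Parseval's formula gives
$$|\widehat{N_{v,k}}(j)|\le\sum_{n\in\Lambda\cap(\Lambda-j)}|\hat\mu(n+j)|_k\,|\hat\mu(n)|_k .$$
The sum is finite, and its index set does not depend on $k$. Each $\hat\mu(n)$ belongs to $X_0$, so the right side tends to $0$ as $k\to\infty$.

It follows that $K_r*N_{v,k}\to m(v)$ pointwise, for each Fejér kernel $K_r$. Fatou's lemma gives $K_r*\liminf_kN_{v,k}\le m(v)$. Letting $r\to\infty$, we obtain
$$\liminf_kN_{v,k}(t)\le m(v)\tag{2}$$
for almost all $t$. The tree is countable, so a single null set serves for all $v$.

Take $t$ outside this null set. If $\gamma$ passes through $v$, then (2) gives $|c_\gamma(g(t))|^2\le m(v)$. Letting $v$ run along $\gamma$, we conclude that
$$c_\gamma(g(t))=0\qquad\text{for every }\gamma\notin\Gamma_0 .$$

Now fix $\gamma\in\Gamma_0$. By dominated convergence, the $n$-th Fourier coefficient of $t\mapsto c_\gamma(g(t))$ is $c_\gamma(\hat\mu(n))=0$. So this function vanishes almost everywhere. Since $\Gamma_0$ is countable, Lemma 3.2 shows that $g(t)\in X_0$ for almost all $t$.

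For every $x\in X_0$, the function $\|g(t)-x\|$ is a countable supremum of measurable functions. As $X_0$ is separable, $g$ is Bochner measurable. It is integrable, and a comparison of coordinates shows that it is a derivative of $\mu$. ∎

**Main Theorem 3.4** *The set $\Lambda_*$ of positive integers and the separable space $X_0$ have the following property: $X_0$ has $R_p(\Lambda_*)$ if and only if $p\ge2$. In particular, $X_0$ has the $\Lambda_*$-Radon–Nikodým property of type I, but not of type II.*

**Proof.** For $p\ge2$, apply Theorem 3.3. For $p<2$, apply Proposition 3.1 and Theorem 2.3. ∎

Passing from a series to its orbit under translation, we obtain a further consequence.

**Corollary 3.5** *The type I property does not pass to Lebesgue–Bochner spaces. For $1\le q<2$, the space $L^q(\mathbb T;X_0)$ fails $R_\infty(\Lambda_*)$.*

**Proof.** Take the $X_0$-valued partial sums $S_n$ of Theorem 2.3. The mappings $t\mapsto S_n(t+\cdot)$ are the partial sums of a uniformly bounded block series with values in $L^q(\mathbb T;X_0)$. If this space had $R_\infty(\Lambda_*)$, Lemma 2.2 would make $(S_n)$ Cauchy in $L^q(\mathbb T;X_0)$, which it is not. ∎

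It remains to prove the lemma.

**Proof of Lemma 3.2.** We first show that $X_0$ and the vectors $b_\gamma$ span a dense subspace of $Y^*$.

Consider pairs of functions $(\lambda,\sigma)$ on $\mathcal T$ with $|\lambda(v)|\le1$ and $\sigma(v)\in Q_{|v|+1}$. Say that a child $w=(v,q)$ of $v$ *continues* $v$ if $q=\sigma(v)$ and $\lambda(w)=\lambda(v)$. Call all other nodes, including the root, *initial*. Let $Z$ be the set of pairs with
$$\sum_{w\text{ initial}}|\lambda(w)|^2\le1 .$$
For a given $w$, being initial is an open condition on the pair. Hence $Z$ is compact and metrizable under pointwise convergence.

Each initial node $w$ begins a chain of successive continuations, and these chains partition $\mathcal T$. The restriction of $\sigma$ to the chain of $w$ is a segment $s_w$, and
$$\lambda\sigma=\sum_{w\text{ initial}}\lambda(w)s_w .$$
Conversely, every combination $\sum\lambda_is_i$ of disjointly supported segments with $\sum|\lambda_i|^2\le1$ is of this form. It follows that $\|y\|_Y=\max_Z|\langle\lambda\sigma,y\rangle|$. By the Hahn–Banach and Riesz theorems, every $x\in Y^*$ is a coordinatewise integral $x=\int_Z\lambda\sigma\,d\nu$, for some complex Borel measure $\nu$.

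Put $x_w=\int_{\{w\text{ initial}\}}\lambda(w)s_w\,d\nu$. By (i) and dominated convergence,
$$\Bigl\|x-\sum_{|w|\le k}x_w\Bigr\|\le\int_Z\Bigl(\sum_{w\text{ initial},\,|w|>k}|\lambda(w)|^2\Bigr)^{1/2}d|\nu|\longrightarrow0 .$$
So it suffices to treat one $x_w$, which is the integral of a complex measure on the segments beginning at $w$. There are only countably many finite segments, and they contribute an element of $X_0$. Modulo $X_0$, the infinite segments contribute $\int_\Gamma b_\gamma\,d\kappa(\gamma)$ for some complex measure $\kappa$.

The atoms of $\kappa$ give an absolutely convergent sum of multiples of the $b_\gamma$. Suppose then that $\kappa$ has no atoms, and let $\Gamma_v$ be the set of branches through $v$. By (i) and (ii), the part of $\int b_\gamma\,d\kappa$ on the levels $\ge k$ has norm at most
$$\Bigl(\sum_{|v|=k}|\kappa|(\Gamma_v)^2\Bigr)^{1/2}\le\Bigl(\|\kappa\|\max_{|v|=k}|\kappa|(\Gamma_v)\Bigr)^{1/2}\longrightarrow0 .$$
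Hence this integral lies in $X_0$, and the density claim is proved.

The limit $c_\gamma$ equals $0$ on $X_0$, equals $1$ at $b_\gamma$, and equals $0$ at $b_\delta$ for $\delta\ne\gamma$. By density it exists on all of $Y^*$. By (iii),
$$\sum_\gamma|c_\gamma(x)|^2\le\|x\|^2 .\tag{3}$$

Suppose finally that $c_\gamma(x)=0$ for all $\gamma$, and let $\varepsilon>0$. Choose $x'=x_0+\sum\lambda_\gamma b_\gamma$, a finite sum with $x_0\in X_0$, such that $\|x-x'\|<\varepsilon$. Applied to $x-x'$, inequality (3) gives $\sum|\lambda_\gamma|^2<\varepsilon^2$. Sufficiently far tails of these finitely many $b_\gamma$ are disjoint, so (i) gives $\operatorname{dist}(x',X_0)<\varepsilon$. Thus $\operatorname{dist}(x,X_0)<2\varepsilon$, and $x\in X_0$. ∎

## 4. Extensions of spaces with ARNP

The translates of a singular Riesz product give a bounded divergent martingale in $L^1$, which is not analytic. In this section we enlarge $L^1$ so that the martingale becomes analytic after a summable correction.

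We use the square function inequality for scalar analytic martingales (see [10], [14]). It provides a constant $C\ge1$ such that every finite sum $f=\sum_kg_k(w_1,\dots,w_{k-1})w_k$ satisfies
$$C^{-1}\|f\|_1\le\Bigl\|\Bigl(\sum_k|g_k|^2\Bigr)^{1/2}\Bigr\|_1\le C\|f\|_1 .\tag{4}$$

Put $\alpha_j=4^{-j}/(2C^2)$. Choose $0=n_0<n_1<\cdots$ with $n_j-n_{j-1}\ge\alpha_j^{-2}$. Let $I_j=\{n_{j-1}+1,\dots,n_j\}$, and put $a_k=\alpha_j$ for $k\in I_j$. On $\Omega$ define
$$\rho_n(w)=\prod_{k\le n}(1+a_k\operatorname{Re}w_k),\qquad\rho_0=1 .$$
Each $\rho_n$ is positive and has integral $1$. Since $\sum a_k^2=\infty$, we have $\int\rho_n^{1/2}\to0$. Hence no subsequence of $(\rho_n)$ converges in $L^1=L^1(\Omega)$. For $z\in\Omega$, let $D_j(z)\in L^1$ be the function
$$w\mapsto(\rho_{n_j}-\rho_{n_{j-1}})(w\bar z).$$

Let $W_j$ be the span of the monomials $z^m$, $m\in\{-1,0,1\}^{n_j}$, with the supremum norm, and let $B_j=W_j^*$. Denote by $b_m\in B_j$ the functional that takes the coefficient of $z^m$. Evaluation at $z$ is then
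$$\delta_z=\sum_mz^mb_m,\qquad\|\delta_z\|\le1 .$$
As a function of $z$, $D_j(z)$ is a polynomial in the same monomials. So there is a linear map $T_j:B_j\to L^1$ with $T_j\delta_z=D_j(z)$ for all $z$.

Call $m$ *positive* if its last nonzero entry is $+1$ and occupies a place in $I_j$. Let $N_j\subset B_j$ be the span of those $b_m$ for which $m$ is not positive.

**Lemma 4.1** *For $b\in N_j$, we have $\|T_jb\|_1\le4^{-j}\|b\|$.*

**Proof.** Write $b=\int\delta_z\,d\kappa(z)$, where $\kappa$ is a measure on $\mathbb T^{n_j}$ with $\|\kappa\|=\|b\|$. Then
$$T_jb=\kappa*(\rho_{n_j}-\rho_{n_{j-1}}).$$
The assumption $b\in N_j$ means that $\hat\kappa(-m)=0$ for every positive $m$.

Put $R_n(w)=\prod_{k\le n}(1+\operatorname{Re}w_k)$ and $f=\kappa*(R_{n_j}-R_{n_{j-1}})$. Then $\|f\|_1\le2\|b\|$, and only positive frequencies occur in $f$. Thus
$$f=\sum_{k\in I_j}g_k(w_1,\dots,w_{k-1})w_k .$$

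The function $\tau=\prod_{k\le n_j}(1+2a_k\operatorname{Re}w_k)$ is a probability density, and $\tau*R_n=\rho_n$ for $n\le n_j$. Therefore
$$T_jb=\tau*f=\alpha_j\sum_{k\in I_j}(\tau*g_k)\,w_k .$$
Applying (4), Minkowski's inequality, and (4) again, we get
$$\|T_jb\|_1\le C\alpha_j\Bigl\|\Bigl(\sum_k|\tau*g_k|^2\Bigr)^{1/2}\Bigr\|_1\le C\alpha_j\Bigl\|\Bigl(\sum_k|g_k|^2\Bigr)^{1/2}\Bigr\|_1\le2C^2\alpha_j\|b\| .\qquad ∎$$

**Theorem 4.2** *There is a separable Banach space $X_1$ without ARNP that has a subspace isometric to $L^1$ with reflexive quotient. Hence ARNP is not a three-space property.*

**Proof.** Let $B$ be the $\ell_2$-sum of the finite-dimensional spaces $B_j$, and let $N\subset B$ be the $\ell_2$-sum of the $N_j$. For $\beta=(\beta_j)\in N$, put
$$T\beta=\sum_j2^jT_j\beta_j .$$
By Lemma 4.1 and the Cauchy–Schwarz inequality, $T:N\to L^1$ is a contraction. Define
$$X_1=(L^1\oplus_1B)\big/\{(T\beta,-\beta):\beta\in N\},$$
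and write $[y,\beta]$ for the class of $(y,\beta)$.

For $\beta\in N$ we have $\|y+T\beta\|_1+\|\beta\|\ge\|y\|_1$. So $y\mapsto[y,0]$ is an isometric embedding of $L^1$. The quotient of $X_1$ by this subspace is $B/N$, which is reflexive. Both $L^1$ and $B/N$ have ARNP [5].

Regarding $B_j$ as a subspace of $B$, put
$$\Xi_j(z)=[D_j(z),-2^{-j}\delta_z]=\sum_mz^m\,[T_jb_m,-2^{-j}b_m].$$
If $m$ is not positive, then $\beta=2^{-j}b_m$ lies in $N$ and $T\beta=T_jb_m$, so the corresponding term is zero. Grouping the remaining terms by the place of their last nonzero exponent, we obtain
$$\Xi_j(z)=\sum_{k\in I_j}v_k(z_1,\dots,z_{k-1})\,z_k$$
with $X_1$-valued polynomials $v_k$. These define an analytic martingale $(G_n)$, and
$$G_{n_j}(z)=\bigl[\rho_{n_j}(\,\cdot\,\bar z)-1,\,0\bigr]-\sum_{i\le j}2^{-i}[0,\delta_z],$$
where in the $i$-th term $\delta_z$ is taken in $B_i$.

This expression has norm at most $3$. Every $G_n$ is a conditional expectation of some $G_{n_j}$, so the whole martingale is bounded by $3$. As $j\to\infty$, the last sum converges absolutely, while the first term diverges for every $z$. By Proposition 1.3, $X_1$ fails ARNP. ∎

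**Final Remarks** The exponent $2$ in the Main Theorem comes from Parseval's formula on one side and from the norm of the spike $s$ on the other. We do not know which other exponents can be the threshold for a pair $(\Lambda,X)$. Also, we have not shown that the quotient in Theorem 4.2 can be taken superreflexive. The theorem therefore does not decide the three-space problem for the super-property associated with ARNP.

## References

1. N. H. Asmar and S. J. Montgomery-Smith, *Analytic measures and Bochner measurability*, Bull. Sci. Math. 122 (1998).
2. A. Bonami and Sz. Gy. Révész, *Integral concentration of idempotent trigonometric polynomials with gaps*, Amer. J. Math. 131 (2009).
3. J. Bourgain and G. Pisier, *A construction of $\mathcal L_\infty$-spaces and related Banach spaces*, Bol. Soc. Brasil. Mat. 14 (1983).
4. Q. Bu, J. Diestel, P. Dowling and E. Oja, *Types of Radon–Nikodym properties for the projective tensor product of Banach spaces*, Illinois J. Math. 47 (2003).
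5. A. V. Bukhvalov and A. A. Danilevich, *Boundary properties of analytic and harmonic functions with values in Banach space*, Mat. Zametki 31 (1982).
6. J. M. F. Castillo and M. González, *Three-space Problems in Banach Space Theory*, Lecture Notes in Math. 1667, Springer, 1997.
7. P. N. Dowling, *Radon–Nikodym properties associated with subsets of countable discrete abelian groups*, Trans. Amer. Math. Soc. 327 (1991).
8. G. A. Edgar, *Analytic martingale convergence*, J. Funct. Anal. 69 (1986).
9. G. A. Edgar, *Banach spaces with the analytic Radon–Nikodým property and compact abelian groups*, in Almost Everywhere Convergence, Academic Press, 1989.
10. D. J. H. Garling, *On martingales with values in a complex Banach space*, Math. Proc. Cambridge Philos. Soc. 104 (1988).
11. N. Ghoussoub, J. Lindenstrauss and B. Maurey, *Analytic martingales and plurisubharmonic barriers in complex Banach spaces*, Contemp. Math. 85 (1989).
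12. R. C. James, *A separable somewhat reflexive Banach space with nonseparable dual*, Bull. Amer. Math. Soc. 80 (1974).
13. J. Lindenstrauss and C. Stegall, *Examples of separable spaces which do not contain $\ell_1$ and whose duals are non-separable*, Studia Math. 54 (1975).
14. P. F. X. Müller, *Hardy Martingales*, Cambridge University Press, 2022.
15. P. Ohrysko, *Strongly small-2 sets that are not Riesz sets on compact abelian groups*, arXiv:2609.12628 (2026).
16. L. J. Wallen, *Fourier–Stieltjes transforms tending to zero*, Proc. Amer. Math. Soc. 24 (1970).
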